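\documentclass[a4paper, oneside]{article}
\usepackage{enumitem}
\usepackage{lmodern}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{problem}[definition]{Problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\abs}[1]{\vert #1 \vert}
\newcommand{\ket}[1]{\vert #1 \rangle}
\newcommand{\lw}{{\triangleright}}
\newcommand{\rw}{{\triangleleft}}
\newcommand{\Rules}{\mathcal{R}}
\newcommand{\States}{\mathcal{S}}
\newcommand{\op}[1]{\mathsf{#1}}
\DeclareMathOperator{\tim}{time}

\begin{document}

\title{On deciding the physical universality of reversible cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
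\maketitle

\begin{abstract}
A cellular automaton (CA) is physically universal if every transformation of a finite region can be carried out by initializing the rest of the lattice and waiting. We show that physical universality is undecidable. More precisely, it is $\Pi^0_2$-complete for reversible CA in every dimension $d\geq 1$, even over a fixed alphabet. We deduce that there are physically universal CA which are not efficiently physically universal, and that no computable function bounds the time needed to erase a region in all physically universal CA. We also prove that physical universality of quantum cellular automata is undecidable.
\end{abstract}

\noindent\textbf{Keywords:} Cellular automata, Physical universality, Reversible computation, Computability

\section{Introduction}

Most notions of universality for cellular automata (CA) ask only that computations can be run on suitably prepared configurations. Janzing \cite{Jan10} proposed a more demanding one. A CA is \emph{physically universal} if any function on the patterns of a finite region can be applied to that region by a suitable initialization of the cells outside it. The content of the region is unknown and unrestricted, so it may itself be part of a machine that is built to manipulate some other region. The notion was introduced as a model in which a controller and the system it controls obey the same laws, and it has been used to study the thermodynamic cost of control \cite{JW17}.

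Janzing left open whether such automata exist. Schaeffer constructed a two-dimensional example \cite{Sch15a} and a quantum one \cite{Sch15b}. Salo and T\"orm\"a gave a one-dimensional example \cite{ST17} and a physically universal Turing machine \cite{ST20}. Each of these is verified by an argument made for the particular rule, and each is \emph{efficient}: the waiting time is polynomial in the size of the region and the circuit complexity of the function. Two basic questions have, to our knowledge, remained open in every dimension. Can physical universality be recognized from the local rule? Does it imply efficiency? We answer both in the negative.

Undecidability is known for intrinsic universality \cite{Oll03} and for several properties of one-dimensional reversible CA, such as periodicity \cite{KO08} and time-symmetry \cite{GS26}. For physical universality the difficulty lies in the positive instances of a reduction. If a Turing machine is added to a physically universal CA on a new layer, then every pattern on that layer, however malformed, has to be readable, erasable and constructible from the outside. We handle this by keeping the machine on a passive tape which changes only when a collision of particles orders a rewriting step. The configurations of the machine are enclosed between walls. Everything else on the tape can be erased freely, but the walls come down only when the machine has halted. The CA is then physically universal exactly when the machine has no immortal finite configuration. This gives the exact complexity of the problem, and the same construction works for quantum CA.

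Our proof of physical universality follows the plan of Schaeffer \cite{Sch15a}: let the pattern disperse, compute with the outgoing particles, and run a dispersal backwards. From Salo and T\"orm\"a \cite{ST17} we take the four particle velocities, the argument for dispersal, and the idea of scheduling collisions away from earlier crossings. The simulation of a deterministic machine by symmetric rewriting rules is due to Post \cite{Post47}.

\section{Preliminaries}

Fix a dimension $d\geq 1$. We write $e_1,\dots,e_d$ for the standard basis of $\Z^d$, $e=e_1$ and $B_n=[-n,n]^d\cap\Z^d$. The first coordinate of a cell $z\in\Z^d$ is $z_1$, and a \emph{row} is a set of the form $z+\Z e$.

An \emph{alphabet} is a finite set $A$, and in this paper it always has a distinguished \emph{blank} symbol $0$. A \emph{configuration} is an element $x\in A^{\Z^d}$, and $x[z]$ is its symbol at $z$. The \emph{support} of $x$ is the set of its nonblank cells, and $x$ is \emph{finite} if its support is finite. A \emph{pattern} $P\in A^D$ on a finite set $D$ is identified, when convenient, with the configuration that is blank outside $D$. If $x$ and $y$ have disjoint supports, then $x+y$ is their superposition. A word $w=w_0\cdots w_{k-1}$ \emph{occurs} in $x$ at $z$ if $x[z+ie]=w_i$ for $0\leq i<k$.

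A \emph{cellular automaton} is a map $F:A^{\Z^d}\to A^{\Z^d}$ such that $F(x)[z]$ is a fixed function of the symbols $x[z+z']$, $z'\in B_r$, for some $r\in\N$. This function is the \emph{local rule}, and it is the form in which a CA is given to an algorithm. A CA is \emph{reversible} if it has an inverse which is a CA.

\begin{definition}[\cite{Jan10,ST17}]
Let $D,E\subseteq\Z^d$ be finite. A CA $F$ \emph{implements} a function $h:A^D\to A^E$ \emph{in time} $t\in\N$ if there is $x\in A^{\Z^d\setminus D}$ such that
\[F^t(x\cup P)\vert_E=h(P)\quad\mbox{for all }P\in A^D.\]
It is \emph{physically universal} if it implements every such function in some time. It is \emph{efficiently physically universal} if the time can be bounded by a polynomial in the diameter of $D\cup E$ and the circuit complexity of $h$.
\end{definition}

Some authors require $D=E$. Our results hold for that variant too, because all our negative instances have $D=E$.

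A decision problem is in $\Pi^0_2$ if it can be written as $\forall i\,\exists j\,\phi$ with $\phi$ decidable, and in $\Sigma^0_2$ if its complement is in $\Pi^0_2$. Hardness refers to many-one reductions. A $\Pi^0_2$-hard problem is not in $\Sigma^0_2$, and in particular it is undecidable.

Our Turing machines are deterministic and have a state set $Q$, a tape alphabet $\Gamma$ with a blank $\square$, and a partial transition function. A \emph{machine configuration} $c$ consists of any state, any head position and any tape with finitely many nonblank symbols. We denote by $\tim(c)\in\N\cup\{\infty\}$ the number of steps made from $c$ before no transition applies. The machine \emph{halts uniformly} if $\tim(c)<\infty$ for every $c$.

\begin{theorem}[\cite{Her71}, see {\cite[Corollary 3.8]{EGZ09}}]\label{uniform}
It is $\Pi^0_2$-complete whether a given Turing machine halts uniformly.
\end{theorem}

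We use this for machines whose tape is infinite only to the right. Such a machine senses whether it is on the first cell, never moves left from there, and may stay in place. The theorem carries over by folding a two-way tape into two tracks and recording the current track in the state. Indeed, folding is a bijection between the configurations of the two machines, and it takes steps to steps.

\section{Rewriting and Uniform Halting}\label{secRew}

In this section we turn uniform halting into the question of whether all finite tapes can be erased by local rewriting. The tape alphabet does not depend on the machine. It is
\[\Omega=\{0,\lw,\rw\}\cup I,\qquad I=\{\#,a,b\},\]
and the elements of $\Omega^{\Z^d}$ are called \emph{tapes}.

\begin{definition}
A \emph{rewriting system} $\Rules$ is a finite list of \emph{rules} $w\leftrightarrow w'$, where $w,w'$ are words over $\Omega$ of equal length. Applying the rule to a tape means replacing an occurrence of either side by the other side. The system is \emph{erasing} if every finite tape can be made blank by finitely many applications of rules.
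\end{definition}

Let $M$ be a Turing machine and let $\overline{\Gamma}=\{\bar\gamma\mid\gamma\in\Gamma\}$ be a disjoint copy of $\Gamma$. Choose $\ell\geq 1$ and distinct codewords $[s]\in\#\{a,b\}^\ell$ for $s\in\overline\Gamma\cup Q\cup\Gamma$. The codewords and the two \emph{walls} $\lw,\rw$ are called \emph{tokens}. A \emph{zone} is a word
\[\lw[\bar\gamma_1]\cdots[\bar\gamma_i][q][\gamma_{i+1}]\cdots[\gamma_j]\rw\qquad(0\leq i\leq j).\]
It represents the machine configuration with state $q$, tape $\gamma_1\cdots\gamma_j\square\square\cdots$ and head on cell $i+1$. Call a pair of tokens \emph{allowed} if they are consecutive in some zone. A sequence of tokens from $\lw$ to $\rw$ is a zone if and only if all its consecutive pairs are allowed.

A \emph{fragment} is a nonempty factor of a word in $\lw I^*\rw$. A \emph{defect} is a fragment of length at most $2\ell+2$ which is not a factor of any zone. The zones form a regular language, so the list of defects can be computed from $M$. We need three observations.

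\begin{enumerate}[label=(Z\arabic*)]
\item An occurrence of a fragment which overlaps a zone lies inside that zone. Otherwise the fragment would contain $\lw$ in a non-initial position or $\rw$ in a non-final position.
\item An occurrence of a token inside a zone is one of the tokens of that zone. This holds because $\lw$, $\rw$ and $\#$ appear only as first letters of tokens.
\item A word $w\in\lw I^*\rw$ which is not a zone contains a defect. To see this, take the longest prefix of $w$ that consists of tokens forming allowed pairs. It is a proper prefix. Let $\theta$ be its last token, and let $f$ be $\theta$ followed by the next $\ell+1$ letters of $w$, or by all remaining letters if there are fewer. If $f$ were a factor of a zone, then by (Z2) the token $\theta$ would be followed in $f$ by a token allowed after it. This contradicts the choice of the prefix.
\end{enumerate}

The system $\Rules_M$ consists of the following rules. In (R1) and (R3), $q\in Q$, $\gamma\in\Gamma$, and $\theta$ is either $\lw$ or a codeword $[\bar\eta]$ with $\eta\in\Gamma$. Thus $\theta$ tells whether the head is on the first cell.

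\begin{enumerate}[label=(R\arabic*)]
\item If $M$, in the situation described by $\theta,q,\gamma$, writes $\gamma'$ and enters $q'$, then
\[\theta[q][\gamma]\leftrightarrow\begin{cases}\theta[\bar\gamma'][q']&\mbox{if it moves right,}\\ \theta[q'][\gamma']&\mbox{if it stays,}\\ {[q'][\eta][\gamma']}&\mbox{if it moves left and }\theta=[\bar\eta].\end{cases}\]
\item $[\square]\rw\leftrightarrow\rw0^{\ell+1}$.
\item $\theta[q][\gamma]\leftrightarrow 0\cdots0$ if $M$ has no transition in this situation.
\item $f\leftrightarrow 0\cdots 0$ for every defect $f$.
\item $\lambda0\leftrightarrow00$ for $\lambda\in I\cup\{\lw\}$.
\item $\lambda\mu\leftrightarrow\lambda0$ for $\lambda\in\{0,\rw\}$ and $\mu\in I\cup\{\rw\}$.
\end{enumerate}

\begin{lemma}\label{erase}
If $M$ halts uniformly, then $\Rules_M$ is erasing.
\end{lemma}
\begin{proof}
Rules act inside rows, so it suffices to erase one row. We use induction on the pair (number of zones, number of nonblank letters), ordered lexicographically. Replacing letters by blanks never creates a zone, because zones contain no blanks.

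Consider the rightmost nonblank letter. If it is not $\rw$, erase it by (R5). Otherwise let $w$ be the longest word of $I^*\rw$ that ends there, and let $\lambda\in\{0,\rw,\lw\}$ be the letter preceding $w$. If $\lambda\neq\lw$, erase the first letter of $w$ by (R6). If $\lambda=\lw$ and $\lw w$ is not a zone, erase a defect by (Z3) and (R4).

Finally, suppose that $\lw w$ is a zone. The row is blank to its right, so (R2) can append $[\square]$ whenever the head reaches the right wall. We may therefore use (R1) to run $M$ until it halts, and then apply (R3). This removes one zone and leaves the others untouched.
\end{proof}

The rules can also be used backwards to write on blank cells. The next lemma shows that this does not help in attacking a zone from outside.

\begin{lemma}\label{persist}
Let $\tau_0,\tau_1,\dots$ be tapes such that $\tau_{s+1}$ is obtained from $\tau_s$ by applying rules of $\Rules_M$ simultaneously to any collection of pairwise disjoint occurrences. If a zone representing $c$ occurs in $\tau_0$ at $z$, then $\tau_s[z]=\lw$ for all $s\in\N$ with $s\leq\tim(c)$.
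\end{lemma}
\begin{proof}
It suffices to show that if $\tim(c)>0$, then $\tau_1$ has a zone at $z$ which represents a configuration $c'$ with $\tim(c')\geq\tim(c)-1$.

We first list the occurrences that can change a cell of the zone. A word of blanks does not overlap the zone, and by (Z1) neither does a defect. If the left side of (R3) overlapped the zone, then (Z1) and (Z2) would give $\tim(c)=0$. Rule (R5) changes a cell that is blank or holds a letter other than $\rw$ followed by a blank. Rule (R6) changes a cell that is blank or holds a letter other than $\lw$ preceded by $0$ or $\rw$. No such cell belongs to a zone. Only (R1) and (R2) remain.

An occurrence of a side of (R2) that overlaps the zone contains its right wall, so at most one is used. It adds or removes a final $[\square]$ and gives a zone representing $c$. An occurrence of a side of (R1) that overlaps the zone contains its state codeword by (Z1) and (Z2), so again at most one is used. It gives a zone representing the successor or a predecessor of $c$. As $M$ is deterministic, this changes $\tim(c)$ by one if it is finite and keeps it infinite otherwise.

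Every cell of the resulting zone belongs to the old zone or to the occurrence used for (R2). Hence the remaining applications do not change it.
\end{proof}

\section{Undecidability of Physical Universality}\label{secMain}

We now attach to every rewriting system a reversible CA whose particles can read the tape freely but can change it only by applying rules.

Let $p$ be the least prime greater than $d+10$ and let $K=\Z/p\Z$. We identify $\Omega$ with a subset of $K$ so that the blank is $0$. Let $V=\{-2,-1,1,2\}$ and
\[A=K^V\times K\times\Omega.\]
This alphabet depends only on $d$. A configuration consists of four \emph{particle layers} $c_v\in K^{\Z^d}$ ($v\in V$), a \emph{memory} $m\in K^{\Z^d}$ and a tape $\tau$. A nonzero value $c_v[z]$ is a \emph{particle of velocity} $v$. It is a \emph{right-mover} if $v>0$ and a \emph{left-mover} if $v<0$. The CA $S$ translates each layer $c_v$ by $ve$ and fixes $m$ and $\tau$.

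Let $\Rules$ have the rules $w_j\leftrightarrow w_j'$ for $1\leq j\leq J$, and choose $R\geq\max\{2,J,\abs{w_1},\dots,\abs{w_J}\}$. The following \emph{operations} can be performed at a cell $z$.
\begin{itemize}
\item $\op{inc}$ adds $1$ to $m[z]$.
\item $\op{mul}$ adds $m[z+e]\,m[z+2e]$ to $m[z]$.
\item $\op{swap}_i$ ($1\leq i\leq d$) exchanges $m[z]$ and $m[z+e_i]$.
\item $\op{read}$ adds $\tau[z]$ to $m[z]$.
\item $\op{rew}$ checks whether exactly one of $m[z+e],\dots,m[z+Je]$ is nonzero. If this is $m[z+je]$ and one of $w_j,w_j'$ occurs in $\tau$ at $z$, it replaces that word by the other one. Otherwise it does nothing.
\item $\op{ex}_v$ ($v\in V$) exchanges $m[z]$ and $c_v[z]$.
\end{itemize}
Each operation is a bijection of finite order that reads and changes only cells of $z+B_R$. The operations other than the $\op{ex}_v$ do not involve particles, and we call them \emph{static}.

Give the $d+8$ operations distinct nonzero \emph{labels} in $K$. Let $V_g=V\setminus\{v\}$ if $g=\op{ex}_v$, and $V_g=V\setminus\{2\}$ if $g$ is static. A cell $z$ \emph{requests} $g$ if $c_u[z]$ is the label of $g$ for all three $u\in V_g$. Any two sets $V_g$ intersect, so a cell requests at most one operation. A requesting cell $z$ \emph{fires} if no other cell of $z+B_{2R}$ makes a request. Let $G$ be the CA which performs the requested operation at every firing cell.

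The operations performed by $G$ involve disjoint sets of cells. The only particle that $G$ can change is $c_v[z]$ at a cell requesting $\op{ex}_v$, and this does not affect the request. Thus $x$ and $G(x)$ have the same requests, and $G$ is inverted by performing the inverse operations at the same cells. We obtain a reversible CA
\[F_\Rules=S\circ G,\]
whose local rule is computable from $\Rules$. In the next three statements $F=F_\Rules$.

\begin{lemma}\label{disperse}
Let $P\in A^{B_n}$, $T=n+1$ and $N=3n+2+R$. Then $F^s(P)$ is supported in $B_N$ for $\abs{s}\leq T$. Every particle $c_v[z]\neq0$ of $F^T(P)$ satisfies $vz_1>0$, and every particle of $F^{-T}(P)$ satisfies $vz_1<0$.
\end{lemma}
\begin{proof}
Each $V_g$ contains velocities of both signs. Hence $G$ and $G^{-1}$ preserve the set of cells containing a right-mover, and also the set of cells containing a left-mover. It follows that the particles of $F^s(P)$ lie in $B_{n+2\abs{s}}$, in rows that meet $B_n$.

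For $s\geq0$, induction shows that the right-movers of $F^s(P)$ satisfy $z_1\geq-n+s$ and the left-movers satisfy $z_1\leq n-s$. In $F^{-s}(P)$ the same holds with the two kinds interchanged. This proves the claims about signs. It also shows that all requests occur in $B_n$, so the memory and the tape stay blank outside $B_{n+R}$.
\end{proof}

A \emph{static state} is a pair $(m,\tau)$ of a finite memory and a finite tape. A \emph{program} is a finite sequence of static operations, each with a cell at which it is performed. Programs act on static states. Since every operation has finite order, every program has an inverse program.

\begin{lemma}\label{programs}
Assume that $\Rules$ is erasing. Let $\sigma_1,\dots,\sigma_k$ be distinct static states, and let $\sigma_1',\dots,\sigma_k'$ be distinct static states. Then some program maps $\sigma_i$ to $\sigma_i'$ for all $i$.
\end{lemma}
\begin{proof}
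Let $o_i$ be the state with blank tape whose memory is $1$ at $ie$ and $0$ elsewhere. As programs are invertible, it suffices to treat the case $\sigma_i'=o_i$.

The swaps generate all finitely supported permutations of the memory cells. By conjugating with them we can apply $\op{inc}$ and $\op{mul}$ to any distinct memory cells, and add any tape symbol to any memory cell. At every stage of the construction there are infinitely many \emph{fresh} cells, whose memory is $0$ in all $k$ current states.

Let $U$ be finite, $z\notin U$ and $\varphi:K^U\to K$. We claim that some program adds $\varphi(m\vert_U)$ to $m[z]$ in all $k$ states and changes nothing else. As $K$ is a prime field, $\varphi$ is a sum of monomials with coefficient $1$, repetitions allowed. The constant monomial is added by $\op{inc}$. For any other monomial, put $1$ in a fresh cell and use $\op{mul}$ to form the successive partial products in further fresh cells, all outside $U\cup\{z\}$. Add the last product to $m[z]$ by one more $\op{mul}$, using the cell that holds $1$. Then undo the preparatory operations in reverse order, as in \cite{Ben73}. This proves the claim.

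Now copy the tape symbols from the union of the supports of the $k$ tapes into fresh memory cells. The resulting memories $m_1,\dots,m_k$ are distinct, and they are supported in a common finite set $U$. Choose distinct cells $y_1,\dots,y_k\notin U$. By the claim we can add to each $m[y_i]$ the indicator of the condition $m\vert_U=m_i\vert_U$, and then subtract $\sum_i m_i[z]\,m[y_i]$ from $m[z]$ for each $z\in U$. After a permutation of the memory cells, the $i$th state has the memory of $o_i$ and its original tape.

Finally we erase the tapes one at a time. Suppose that the next step in erasing the $i$th tape applies the $j$th rule at $z$. Permute the memory so that the cell $ie$ goes to $z+je$ and the other cells among $e,2e,\dots,ke$ go outside $z+B_R$. Perform $\op{rew}$ at $z$ and undo the permutation. This applies the rule in the $i$th state and fixes the other states.
\end{proof}

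It remains to make the particles execute a program without unintended collisions.

\begin{theorem}\label{universal}
If $\Rules$ is erasing, then $F_\Rules$ is physically universal.
\end{theorem}
\begin{proof}
It suffices to implement every permutation $\pi$ of $A^{B_n}$, for every $n$. Indeed, given $h:A^D\to A^E$, choose $B_n$ so that it contains $D\cup E$ and a translate $D'$ of $D$ disjoint from $D\cup E$. Send each pattern $P$ supported in $D$ to the pattern with $h(P)$ on $E$, a copy of $P$ on $D'$ and blanks elsewhere. This map is injective, so it extends to a permutation. Fix $n$ and $\pi$, and let $T,N$ be as in Lemma~\ref{disperse}.

\medskip\noindent\emph{Lines and events.}
The \emph{line} of velocity $v\in V$ through the space-time point $(z,s)$ is $\{(z+kve,s+k)\mid k\in\Z\}$. The value of $c_v$ is constant along this line, except where $\op{ex}_v$ is performed on it. An \emph{event} is an operation $g$ together with a space-time point. Its \emph{command lines} are the three lines through that point with velocities in $V_g$.

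We build a schedule in two halves. A \emph{half} consists of a finite set $Y$ of space-time points, a finite set of \emph{data lines} and a finite set of events. Its lines are its data lines and the command lines of its events. Its \emph{critical points} are the points of $Y$ and the points where two of its lines meet. We maintain two conditions.
\begin{enumerate}[label=(\alph*)]
\item The lines of the half are distinct, and no command line meets $Y$.
\item A point that lies on three lines of the half, at least one of them a command line, is the point of an event.
\end{enumerate}
Events are added as follows. Either let $L$ be a data line of velocity $v$ and $g=\op{ex}_v$, or let $L=\{z\}\times\Z$ and let $g$ be static. A line with velocity in $V_g$ meets $L$ at most once, and so does every line of the half other than $L$. Hence, for all but finitely many $\xi\in L$, the point $\xi$ lies on no line of the half other than $L$, and the command lines of $(g,\xi)$ avoid all critical points. Adding such an event preserves (a). It also preserves (b), since two new lines meet only at $\xi$ and no new line passes through a meeting point of two old ones.

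\medskip\noindent\emph{Input and output.}
The first half has $Y=B_N\times\{0,\dots,T\}$. Its data lines, the \emph{input lines}, are the lines of velocity $v$ through $(z,T)$ with $z\in B_N$ and $vz_1>0$. No three of them meet at a time $\geq T$, because from then on lines of opposite directions lie on opposite sides of $z_1=0$. Add one exchange event on each input line. Choose these events at distinct times $>T$ and at distinct cells outside $B_N$.

The second half has $Y=B_N\times\{-T,\dots,0\}$. Its data lines, the \emph{output lines}, are the lines of velocity $v$ through $(z,-T)$ with $z\in B_N$ and $vz_1<0$. No three of them meet at a time $\leq-T$. Add one exchange event on each of them, at distinct times $<-T$ and at distinct cells outside $B_N$.

Let $P\in A^{B_n}$. By Lemma~\ref{disperse}, all particles of $F^T(P)$ lie on input lines, and its memory is blank at the cells of the input events. Let $\alpha(P)$ be the static state obtained from $F^T(P)$ by moving the value on each input line to the memory cell of the event on that line. Define $\omega(P)$ in the same way from $F^{-T}(P)$ and the output lines. Both maps are injective, since $F$ is reversible. By Lemma~\ref{programs} some program maps $\alpha(P)$ to $\omega(\pi(P))$ for all $P$. Add its operations to the first half as events, in order, at increasing times later than all input events.

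\medskip\noindent\emph{Joining the halves.}
Translate the second half forward in time by $t$. All velocities are nonzero, so a given line of one half coincides with a given line of the other, or passes through a given critical point of the other, for at most one $t$. Choose $t>2T$ so that none of this happens and all output events come after all events of the first half. Among three lines through a common point, two belong to the same half. The point is then critical for that half, so the third line belongs to it as well. We conclude that:
\begin{enumerate}[label=(\roman*)]
\item all lines are distinct, and all events have distinct times in $(T,t-T)$;
\item no command line meets $B_N$ during $[0,T]$ or $[t-T,t]$;
\item a point on three lines is the point of an event, provided that one of the lines is a command line or that its time is in $[T,t-T]$.
\end{enumerate}

\medskip\noindent\emph{The evolution.}
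Let $x$ be the finite configuration which at time $0$ has, on each command line, a particle carrying the label of the corresponding operation, and which is otherwise blank. By (ii) it is blank on $B_N$. Let $P\in A^{B_n}$.

During $[0,T]$ the command particles stay outside $B_N$ by (ii), and they make no requests by (i) and (iii). Together with Lemma~\ref{disperse} this gives $F^s(P+x)=F^s(P)+S^s(x)$ for $0\leq s\leq T$.

For $T\leq s\leq t-T$, induction shows that all particles lie on lines of the schedule and that the command particles are unchanged. Indeed, by (iii) a request can then occur only at the point of an event. There the command particles request the operation of the event, and the cell fires because no other event has the same time. The only particle value this can change is the one on the data line of an exchange event.

So the events are executed in order. The input events leave the input lines blank and produce the static state $\alpha(P)$. The program turns it into $\omega(\pi(P))$. The output events move values onto the output lines, which were blank until then, and clear the memory cells that held those values. Therefore
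\[F^{t-T}(P+x)=F^{-T}(\pi(P))+S^{t-T}(x).\]
The argument used for $[0,T]$ applies again on $[t-T,t]$ and gives
\[F^t(P+x)=\pi(P)+S^t(x),\]
where $S^t(x)$ is blank on $B_n$. Thus $F$ implements $\pi$ in time $t$.
\end{proof}

For a Turing machine $M$ we write $F_M$ for the CA attached to $\Rules_M$. Let $D_k=\{e,2e,\dots,ke\}$. We say that a CA \emph{erases $k$ cells in time $t$} if it implements the constant blank function $A^{D_k}\to A^{D_k}$ in time $t$.

\begin{lemma}\label{lower}
If a zone of length $k$ represents $c$ and $F_M$ erases $k$ cells in time $t$, then $t>\tim(c)$.
\end{lemma}
\begin{proof}
Let $P\in A^{D_k}$ have the zone on its tape and be blank on the other layers. Whatever is placed outside $D_k$, each step of $F_M$ changes the tape by applying rules to pairwise disjoint occurrences. By Lemma~\ref{persist} the cell $e$ holds $\lw$ at all times $s\leq\tim(c)$.
\end{proof}

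We can now prove the main result.

\begin{theorem}\label{main}
For every $d\geq1$ there is an alphabet $A$ such that it is $\Pi^0_2$-complete, and in particular undecidable, whether a given reversible CA on $A^{\Z^d}$ is physically universal.
\end{theorem}
\begin{proof}
For given $D,E,h$ and $t$, only a computable finite set of cells can influence $E$ in $t$ steps. It is therefore decidable whether a given CA implements $h$ in time $t$. Hence physical universality is in $\Pi^0_2$, for arbitrary CA.

The reversible CA $F_M$ is computable from $M$, and its alphabet depends only on $d$. If $M$ halts uniformly, then $F_M$ is physically universal by Lemma~\ref{erase} and Theorem~\ref{universal}. Otherwise some zone represents a configuration $c$ with $\tim(c)=\infty$. If $k$ is the length of that zone, then $F_M$ cannot erase $k$ cells by Lemma~\ref{lower}. The claim follows from Theorem~\ref{uniform}.
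\end{proof}

For any single physically universal CA, the least time in which it erases $k$ cells is a computable function of $k$, by exhaustive search. The next theorem shows that no computable bound holds for all of them.

\begin{theorem}\label{slow}
Let $d\geq1$ and let $f:\N\to\N$ be computable. There is a physically universal reversible CA on $A^{\Z^d}$ which, for infinitely many $k$, does not erase $k$ cells in any time $t\leq f(k)$.
\end{theorem}
\begin{proof}
Assume the contrary. If $M$ halts uniformly, then $F_M$ is physically universal, so for all large $k$ it erases $k$ cells in some time $t\leq f(k)$. By Lemma~\ref{lower}, all but finitely many zones $w$ then represent a configuration $c_w$ with $\tim(c_w)<f(\abs{w})$. Consequently
\[\exists C\in\N\ \ \forall\mbox{ zones }w:\quad\tim(c_w)\leq f(\abs{w})+C.\]
Conversely, this condition implies that $M$ halts uniformly. The inequality is decidable, so uniform halting would be in $\Sigma^0_2$. This contradicts Theorem~\ref{uniform}.
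\end{proof}

A constant function on $k$ cells has a circuit of size $O(k)$, so the choice $f(k)=2^k$ gives the following.

\begin{corollary}
In every dimension there is a physically universal reversible CA which is not efficiently physically universal.
\end{corollary}

\section{Quantum Cellular Automata}

In the proof of Theorem~\ref{universal} the final content of the cells outside $B_n$ does not depend on $P$. This allows us to run the same schedule on superpositions.

We regard a quantum CA as a translation-invariant local unitary operator on the Hilbert space which has the finite configurations as an orthonormal basis. The quantum CA below are products of commuting local unitaries with entries in $\mathbb{Q}(i)$, followed by the shift $S$, so they have finite descriptions. We use the following form of the definition from \cite{Jan10,Sch15b}.

\begin{definition}
A quantum CA is \emph{physically universal} if for every finite $D\subseteq\Z^d$, every unitary $U$ on $\C^{A^D}$ and every $\epsilon>0$ there are a finite configuration $x$ outside $D$ and a time $t$ with the following property. For every unit vector $\psi\in\C^{A^D}$, the reduced state on $D$ after $t$ steps from $\psi\otimes\ket{x}$ is within $\epsilon$ of the pure state $U\psi$ in trace norm.
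\end{definition}

Since $p>d+10$, two nonzero labels are still unused. We assign them to two new static operations. They act on the span of the values $0$ and $1$ of $m[z]$ by the matrices
\[\op{rot}=\frac15\begin{pmatrix}3&-4\\4&3\end{pmatrix},\qquad\op{ph}=\begin{pmatrix}1&0\\0&(3+4i)/5\end{pmatrix},\]
and they fix the other values. The old operations are extended linearly. Requests and firing are defined on basis configurations as before.

For each cell $z$ consider the local unitary which performs the requested operation if $z$ fires, and does nothing otherwise. These unitaries preserve all requests, and two cells that fire together act on disjoint sets. Hence they commute. Their product, followed by $S$, is a quantum CA. We denote it by $\widehat F_M$ when the rewriting system is $\Rules_M$. A \emph{quantum program} is a program in which $\op{rot}$ and $\op{ph}$ may appear.

\begin{lemma}\label{qprograms}
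Assume that the rewriting system is erasing. Let $\States$ be a finite set of at least two static states, let $W$ be a unitary on $\C^\States$ and let $\epsilon>0$. Then some quantum program maps $\C^\States$ onto itself and acts on it within $\epsilon$ of $W$ in operator norm.
\end{lemma}
\begin{proof}
Let $\sigma,\sigma'\in\States$ be distinct. By Lemma~\ref{programs} some program maps them to two states that differ only in $m[0]$, which is $0$ in the first and $1$ in the second, and maps the other elements of $\States$ to states with $m[0]=2$. Conjugate $\op{rot}$ or $\op{ph}$ at the origin by this program. The result applies the corresponding matrix to the span of $\sigma,\sigma'$ and fixes the rest of $\States$.

The number $(3+4i)/5$ is not an algebraic integer, so it is not a root of unity. Thus the powers of $\op{rot}$ are dense in $\mathrm{SO}(2)$, and the powers of $\op{ph}$ are dense in $\{\mathrm{diag}(1,\zeta)\mid\abs{\zeta}=1\}$. These two groups generate all diagonal unitaries, and hence all of $\mathrm{U}(2)$. So we can approximate every unitary on the span of two elements of $\States$. Every unitary on $\C^\States$ is a finite product of such two-level unitaries \cite[Section 4.5.1]{NC00}.
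\end{proof}

\begin{theorem}
The quantum CA $\widehat F_M$ is physically universal if and only if $M$ halts uniformly. Consequently physical universality of quantum CA is $\Pi^0_2$-hard in every dimension $d\geq1$, even with a fixed cell space.
\end{theorem}
\begin{proof}
Assume that $M$ halts uniformly. By tensoring $U$ with an identity we may assume that $D=B_n$. The new operations change neither particles nor the tape. The proof of Lemma~\ref{disperse} therefore applies to every basis configuration that appears in $\widehat F_M^{\,s}\ket{P}$ for $\abs{s}\leq T$.

Choose the input and output events as in Theorem~\ref{universal}. Let $\States$ be the set of static states supported in the union of $B_N$ and the cells of these events. The definitions of $\alpha$ and $\omega$, applied to each basis configuration of $\widehat F_M^{\,\pm T}\psi$, now give linear isometries $\alpha,\omega:\C^{A^{B_n}}\to\C^\States$. Hence there is a unitary $W$ on $\C^\States$ with $W\alpha=\omega U$. Approximate $W$ within $\epsilon/2$ by Lemma~\ref{qprograms}, and complete the schedule with this quantum program.

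The description of the evolution in Theorem~\ref{universal} depends only on which cells and lines may be occupied, so it holds for superpositions. After the input events the static layers are in the state $\alpha\psi$, the data lines are blank, and the command particles are in a basis state independent of $\psi$. After the program the static layers are within $\epsilon/2$ of $\omega U\psi$. From $\omega U\psi$ itself the remaining steps would lead to $U\psi\otimes\ket{S^t(x)}$. These steps are unitary, so the actual final vector is within $\epsilon/2$ of this one. The reduced states on $B_n$ then differ by at most $\epsilon$ in trace norm.

Assume next that $M$ does not halt uniformly. Let $P\in A^{D_k}$ carry a zone representing a configuration $c$ with $\tim(c)=\infty$, and let $U$ exchange $\ket{P}$ with the blank pattern. A step of $\widehat F_M$ takes a basis configuration to a combination of basis configurations whose tapes arise by applying rules to disjoint occurrences. By Lemma~\ref{persist}, every basis configuration that appears in the evolution from $\ket{P}\otimes\ket{x}$ has $\lw$ at the cell $e$. The reduced state on $D_k$ thus stays orthogonal to $U\ket{P}$, and $\widehat F_M$ is not physically universal.
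\end{proof}

By linearity, the second half of the proof also applies when the outside may be prepared in an arbitrary quantum state. The theorem therefore holds for that more permissive definition too.

\section{Conclusions}

We have determined the complexity of physical universality: it is $\Pi^0_2$-complete for reversible CA in every dimension, and it is $\Pi^0_2$-hard for quantum CA. The alphabet in our construction is fixed but large. For $d=1$ it has $6\cdot13^5$ symbols, and the machine is stored in the radius and the local rule.

\begin{problem}
Is physical universality undecidable for reversible CA over the binary alphabet?
\end{problem}

Efficient physical universality is in $\Sigma^0_2$, since the polynomial can be quantified first and the remaining existential quantifiers are bounded. We have shown that it differs from physical universality, but we have not determined its complexity.

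\begin{problem}
Is efficient physical universality $\Sigma^0_2$-complete?
\end{problem}

Janzing \cite{Jan10} also defined physical universality for translation-invariant Hamiltonians. Our schedule relies on particles that move along exact lines in discrete time, so it does not apply directly to that setting.

\begin{problem}
Is physical universality undecidable for translation-invariant Hamiltonians of finite range?
\end{problem}

\end{document}
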